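\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\dv}{div}
\begin{document}

\begin{center}
{\bf Static fluids in three-dimensional Jordan-Brans-Dicke gravity:\\
classification without a symmetry assumption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify regular static perfect fluid solutions of Jordan-Brans-Dicke theory in 2+1 dimensions. No spatial symmetry or fall-off rate is assumed, only completeness of space in the Einstein frame. For $p=\varepsilon\rho$, with any $\varepsilon>0$ and any coupling $\omega>-2$, all such solutions are found in closed form. For $-1\le\omega\le1$ and an arbitrary barotropic equation of state with $p\le\rho$, we prove that every finite star is circularly symmetric and is determined by its central pressure. The same proof shows that static, translation invariant fluid columns in four-dimensional general relativity are cylindrically symmetric.
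\end{abstract}

\section{Introduction}

In 2+1 dimensions Einstein's theory has no local degrees of freedom, and its circular fluid solutions are known completely \cite{GC,GB}. The Jordan-Brans-Dicke (JBD) theory \cite{BD} is closer to four-dimensional gravity. Bodies attract each other, and a static vacuum field can carry infinitely many multipole moments. The shape of a star is therefore something that has to be determined.

Kozyrev \cite{K} obtained circular interior solutions of this theory for $p=(1+\omega)\rho/\omega$, and for $\rho=0$ at $\omega=0$. Colding, Nielsen and Verbin \cite{CNV} related the exterior field of a general circular source to integrals over its interior. In the neighbouring problem of fluid cylinders in general relativity, Bronnikov integrated the equations for $p=\varepsilon\rho$ (see \cite{Br,BSW}), and global solutions for general equations of state were constructed in \cite{BLSZ,Fj}. All these works assume rotational symmetry. Symmetry theorems exist for asymptotically flat stars in 3+1 Einstein gravity \cite{BS,LM,Ma}. They rest on the positive mass theorem, and we know of no counterpart for either of the two problems above.

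In this paper rotational symmetry is derived from the field equations. Theorem 1 gives every regular static solution with $p=\varepsilon\rho$. Theorem 2, the main result, classifies finite stars with an arbitrary equation of state for $-1\le\omega\le1$. This range includes the string value $\omega=-1$ and the value $\omega=0$ used in \cite{K}.

The strategy for Theorem 2 goes back to Lions \cite{Li}, who deduced radial symmetry for a single equation in the flat plane from the isoperimetric inequality. Here the metric is unknown, and there are two potentials whose level sets need not agree. We deal with the first difficulty by finding a conformal frame that is substatic in the sense of \cite{BF}. We deal with the second by a new monotonicity formula, Eq.~(\ref{key}).

\section{Scalar-tensor theory in 2+1 dimensions}

\subsection{Static field equations}

We use signature $(-++)$, take $\omega>-2$, and write
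\[
\beta=\omega+1,\qquad \kappa=\omega+2 .
\]
The action $\frac1{16\pi}\int\sqrt{-g}\,(\phi R-\omega\phi^{-1}\phi_{,\mu}\phi^{,\mu})\,d^3x+S_m$ gives
\[
R_{\mu\nu}=\frac{8\pi}{\phi}\Big(T_{\mu\nu}-\frac\beta\kappa Tg_{\mu\nu}\Big)
+\omega\frac{\phi_{,\mu}\phi_{,\nu}}{\phi^2}+\frac{\phi_{;\mu\nu}}\phi,
\qquad \Box\phi=\frac{8\pi}\kappa T .
\]
Let $ds^2=-V^2dt^2+h$, where $h$ is any metric on a connected oriented surface $\Sigma$ without boundary, and $V,\phi$ are positive functions on $\Sigma$. Put
\[
u=\ln V,\qquad \psi=\ln\phi,\qquad W=V\phi=e^w .
\]
For a perfect fluid at rest the equations, with the operators and Gauss curvature of $h$, are
\begin{gather}
\dv(W\nabla u)=\frac{8\pi V}\kappa(\rho+2\beta p),\qquad
\dv(W\nabla\psi)=\frac{8\pi V}\kappa(2p-\rho),\label{h1}\\
K_hh-\frac{\nabla^2W}W+2\,du\,d\psi-\omega\,d\psi^2=\frac{8\pi(\beta\rho-\omega p)}{\kappa\phi}\,h,\label{h2}\\
dp=-(\rho+p)\,du.\label{euler}
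\end{gather}
Under $h\to e^{2\sigma}h$ the tensor $K_hh-\nabla^2W/W$ changes by
\begin{equation}
2\,d\sigma\,dw-W^{-1}\dv(W\nabla\sigma)\,h.\label{conf}
\end{equation}
For $\sigma=w/2-\beta\psi$, Eq.~(\ref{h1}) shows that the last term cancels the right side of (\ref{h2}). We therefore define
\begin{gather*}
\gamma=W\phi^{-2\beta}h,\qquad v=\sqrt\kappa\,u,\\
F=16\pi V^{1-2\beta}p,\qquad f=\frac{8\pi}{\sqrt\kappa}V^{1-2\beta}(\rho+2\beta p).
\end{gather*}
From now on operators, the curvature $K$, the length $dl$ and the area $dS$ refer to $\gamma$ unless marked otherwise. The system becomes
\begin{gather}
K\gamma-\frac{\nabla^2W}W=dv^2-\beta\,dw^2,\label{A}\\
\dv(W\nabla w)=W^{2\beta-1}F,\quad \dv(W\nabla v)=W^{2\beta-1}f,\quad dF=-2f\,dv.\label{B}
\end{gather}

\subsection{Regular solutions}

A solution is called {\it regular} if
\begin{itemize}
\item $\rho$ and $p$ are nonnegative and locally bounded, and $p\not\equiv0$;
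\item in isothermal charts, $u$, $\psi$ and the logarithm of the conformal factor of $h$ have second derivatives locally in $L^4$;
\item the Einstein frame metric $\phi^2h$ is complete.
\end{itemize}
The fields are then $C^1$. The density may jump, as it does at the surface of an incompressible star. In the rest of this subsection the solution is regular and $p\le{\rm const}\cdot\rho$.

\begin{lemma}\label{plane}
$\Sigma$ is conformally the plane $\mathbb C$, and $\int(|\nabla v|^2+|\nabla w|^2)\,dS<\infty$.
\end{lemma}

\begin{proof}
Eq.~(\ref{h1}) and the trace of (\ref{h2}) give
\begin{equation}
K_h-\Delta_h\psi=\frac{8\pi\rho}\phi+\frac\kappa2|\nabla\psi|_h^2,\qquad
\Delta_hw+|\nabla w|_h^2=\frac{16\pi p}\phi.\label{ham}
\end{equation}
Since $W$ is subharmonic and not harmonic, $\Sigma$ is not compact. By the first equation, $\phi^2h$ has nonnegative curvature that is not identically zero. A complete open surface with this property is conformally $\mathbb C$ and has total curvature at most $2\pi$ \cite{Hu}. Hence $|\nabla\psi|_h^2$, $\rho/\phi$ and $p/\phi$ are integrable for $h$.

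Testing the second equation with the square of a cutoff $0\le\xi\le1$ gives
\[
\|\xi\nabla w\|_2^2\le{\rm const}+2\|\xi\nabla w\|_2\|\nabla\xi\|_2 .
\]
These norms are conformally invariant, and on $\mathbb C$ we can let $\xi\to1$ with $\|\nabla\xi\|_2$ bounded. Finally, $v=\sqrt\kappa\,(w-\psi)$.
\end{proof}

\begin{lemma}\label{liouville}
If $\dv(W\nabla\chi)=0$ on $\Sigma$ and $\int|\nabla\chi|^2dS<\infty$, then $\chi$ is constant.
\end{lemma}

\begin{proof}
By conformal invariance we may use the flat metric of $\mathbb C$. Let $E(R)=\int_{|\zeta|<R}W|\nabla\chi|^2$, and let $\bar\chi$ be the mean of $\chi$ on $|\zeta|=R$. Wirtinger's inequality gives
\[
E(R)=\oint W(\chi-\bar\chi)\,\partial_n\chi\le\frac R2\Big(\max_{|\zeta|=R}W\Big)\oint|\nabla\chi|^2 .
\]
Call $R>1$ good if $2\pi R\oint(|\nabla w|^2+|\nabla\chi|^2)\le1$. The other radii have finite measure for $dR/R$.

On a good circle $w$ oscillates by at most 1, so $E\le(e/2)RE'$. If $E\not\equiv0$, it follows that $E$ grows at least like $R^{2/e}$. On the other hand, $\nabla w\in L^2$ implies that the circular mean of $w$ is $O(\sqrt{\ln R})$. The displayed inequality then gives $E\le\exp O(\sqrt{\ln R})$ for good $R$. Hence $E\equiv0$.
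\end{proof}

The next lemma uses the classical fact that a function on a surface with pure trace Hessian yields a Killing field.

\begin{lemma}\label{killing}
If $dv=z(w)\,dw$ with $z$ bounded, the solution is circularly symmetric about a point.
\end{lemma}

\begin{proof}
Let $X=e^{G}\nabla W$ with $G=\int(z^2-\beta)\,dw$. By (\ref{A}), $\nabla X=e^GWK\gamma$. So $X$ is conformal, hence holomorphic, and its rotation through a right angle is a nonzero Killing field that preserves $v$ and $w$.

The orbits of this field have constant speed in the complete metric $\phi^2h$. It therefore generates a group of maps $\zeta\mapsto a\zeta+b$ of $\mathbb C$. The group preserves the finite nonzero measure $|\nabla w|^2dS$, which excludes translations and maps with $|a|\ne1$. Only the rotations about one point remain.
\end{proof}

\subsection{Circular solutions}

Rescaling $t$, and multiplying $\phi$ and the metric by a common constant, leave $\rho$ and $p$ unchanged. We use this freedom to set $V=\phi=1$ at the centre.

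For $\gamma=dl^2+r(l)^2d\theta^2$, the $\theta\theta$ component of (\ref{A}) says that $W\,dr/dl$ is constant. At a regular centre the constant is 1. Thus $\gamma=W^2dr^2+r^2d\theta^2$, that is,
\begin{equation}
ds^2=-V^2dt^2+\phi^{2\beta}\Big(W\,dr^2+\frac{r^2}W\,d\theta^2\Big).\label{metric}
\end{equation}
Eq.~(\ref{B}) reads
\begin{equation}
(rw')'=re^{2\beta w}F,\quad (rv')'=re^{2\beta w}f,\quad v=w=v'=w'=0\ \text{ at } r=0.\label{ode}
\end{equation}
The remaining component of (\ref{A}) is
\begin{equation}
2rw'=r^2\big(v'^2-\beta w'^2+e^{2\beta w}F\big).\label{constraint}
\end{equation}
It holds at $r=0$, and by (\ref{ode}) its two sides have the same derivative. So it is automatically satisfied (compare \cite{CNV}). Since $F\ge0$ and $w'>0$, it implies
\[
r\big[\ln(r\phi^\kappa W^{-1/2})\big]'=1+(\kappa-\tfrac12)rw'-\sqrt\kappa\,rv'
\ge\frac{r(v'-\sqrt\kappa\,w')^2}{2w'}\ge0 .
\]
The radial length element of $\phi^2h$ is $\phi^\kappa W^{1/2}dr$. Hence
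\begin{equation}
\phi^2h\ \text{ is complete if }\ \int W\,\frac{dr}r\ \text{ diverges at the outer end.}\label{complete}
\end{equation}

\subsection{The vacuum field of a bounded source}

Consider a regular solution with $p\le\rho$ and with matter of compact support, not assumed symmetric. Define
\begin{equation}
P_\infty=\int W^{2\beta-1}F\,dS,\quad k=\frac1{P_\infty}\int W^{2\beta-1}f\,dS,\quad \delta=k^2-\beta.\label{charges}
\end{equation}
Near infinity $W$ is positive and harmonic. By B\^ocher's theorem it equals $(P_\infty/2\pi)\ln|\zeta|$ plus a function harmonic at $\infty$. So $W$ and its conjugate $\vartheta$, which has period $P_\infty$, are coordinates there, and $\gamma=e^{2\lambda}(dW^2+d\vartheta^2)$. Eq.~(\ref{B}) and the trace-free part of (\ref{A}) become
\[
v_{WW}+\frac{v_W}W+v_{\vartheta\vartheta}=0,\quad
\lambda_W=\frac W2(v_W^2-v_\vartheta^2)-\frac\beta{2W},\quad \lambda_\vartheta=Wv_Wv_\vartheta .
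\]
Each nonconstant Fourier mode of $v$ is a combination of the Bessel functions $I_0$ and $K_0$, and Lemma \ref{plane} excludes $I_0$. Therefore
\begin{equation}
v=k\ln W+{\rm const}+\dots,\qquad \lambda=\frac\delta2\ln W+\lambda_0+\dots,\label{asym}
\end{equation}
where the omitted terms and their derivatives decay exponentially in $W$.

\section{Interior solutions}

\subsection{The equation of state $p=\varepsilon\rho$}

Eq.~(\ref{euler}) gives $p\propto V^{-1-1/\varepsilon}$. Hence $F\propto e^{-2kv}$ and $f=kF$, where in this subsection
\[
k=\frac{1+2\beta\varepsilon}{2\varepsilon\sqrt\kappa},\qquad
\delta=k^2-\beta=\frac{1+4\beta\varepsilon(1-\varepsilon)}{4\kappa\varepsilon^2}.
\]

\begin{theorem}
Let $\omega>-2$ and $0<\varepsilon<\infty$. Up to isometry and the normalization above, the regular static solutions with $p=\varepsilon\rho$ are exactly the metrics (\ref{metric}) with
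\begin{gather*}
W=(1+4\pi\delta p_cr^2)^{1/\delta},\qquad p=p_cV^{-1-1/\varepsilon},\\
V=W^{(1+2\beta\varepsilon)/(2\kappa\varepsilon)},\qquad
\phi=W^{(2\varepsilon-1)/(2\kappa\varepsilon)}.
\end{gather*}
Here $p_c>0$ is arbitrary, $r\ge0$ ranges over $1+4\pi\delta p_cr^2>0$, and $W=e^{4\pi p_cr^2}$ if $\delta=0$.
\end{theorem}

\begin{proof}
By (\ref{B}), $\dv(W\nabla(v-kw))=0$. Lemmas \ref{plane} and \ref{liouville} show that $v-kw$ is constant, and Lemma \ref{killing} gives circular symmetry. After normalization $v=kw$, and (\ref{ode}) is $(rw')'=16\pi p_c\,re^{-2\delta w}$. Its unique solution is the one stated.

Conversely, these fields solve (\ref{ode}) and are smooth at the centre. Condition (\ref{complete}) clearly holds for $\delta\ge0$. It also holds for $\delta<0$, because $\delta+1=(k-\sqrt\kappa)^2+1/\varepsilon>0$.
\end{proof}

For comparison with \cite{K} we also record all local circular solutions, regular or not. We use a harmonic radial coordinate, as Bronnikov did for cylinders \cite{Br}: $\gamma=r^2(W^2d\tau^2+d\theta^2)$. The $\theta\theta$ equation and (\ref{B}) give
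\[
\ln r=b\tau+{\rm const},\qquad v=kw+c\tau+{\rm const},\qquad F=r^{-2}W^{-2\beta}\ddot w ,
\]
with constants $b,c$. The remaining equation is $\ddot w=-\delta\dot w^2+2(b-kc)\dot w-c^2$, and its derivative reproduces $F\propto e^{-2kv}$. It is linear in $w$ if $\delta=0$. Otherwise $y=W^\delta$ obeys
\[
\ddot y-2(b-kc)\dot y+\delta c^2y=0 .
\]
This gives elementary solutions for every real $1/\varepsilon$. Both cases treated in \cite{K} lie on the curve $1/\varepsilon=\omega/(1+\omega)$. It was noted there that the power law between $\phi$ and $g_{00}$ found by Bruckman and Kazes \cite{BK} can fail. That law corresponds to $c=0$, and Theorem 1 shows that global regularity forces it when $0<\varepsilon<\infty$.

\subsection{An arbitrary equation of state}

Let $\rho(p)$ be piecewise $C^1$ for $p>0$, with jumps allowed, and bounded as $p\to0$. Assume the dominant energy condition $\rho(p)\ge p$. No monotonicity and no bound on the speed of sound are required. A {\it star} is a regular solution for which $\{p>0\}$ is connected and has compact closure, with $\rho=\rho(p)$ on this set and $\rho=0$ elsewhere.

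\begin{theorem}
Let $-1\le\omega\le1$. Every star is circularly symmetric. Stars exist if and only if $\int_0 dp/(\rho+p)$ converges at $p=0$. In that case, up to isometry and normalization, there is exactly one star for each central pressure $p_c>0$, and it is given by (\ref{metric}) and (\ref{ode}).
\end{theorem}

Fix a star. We have $0\le\beta\le2$, and in the fluid
\begin{equation}
\frac fF\ge\frac{1+2\beta}{2\sqrt{1+\beta}}\ge\sqrt\beta.\label{dec}
\end{equation}
If $f=\sqrt\beta F$ held almost everywhere, $Fe^{2\sqrt\beta v}$ would be constant on $\Sigma$, which is impossible. So the constants (\ref{charges}) satisfy $k>0$ and $\delta>0$. Put
\[
C=\delta P_\infty .
\]

By (\ref{euler}), $u+\int dp/(\rho+p)$ is constant on the connected set $\{p>0\}$. Since $u$ is bounded there, the integral converges at $p=0$. Hence $v$ takes a single value $s_1$ on the boundary of the fluid and is smaller inside. Outside, $v\ge s_1$ by the maximum principle, because $v\to\infty$ by (\ref{asym}). Thus the fluid occupies $\{v<s_1\}$, and $F,f$ are functions of $v$ alone, with $F$ Lipschitz and $F'=-2f$.

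We first prove a sharp isoperimetric inequality. It is a two-dimensional, low regularity version of the substatic inequality of Borghini and Fogagnolo \cite{BF}. The proof follows their method, which builds on \cite{Kl,WY}.

\begin{lemma}\label{iso}
Every bounded set $\Omega\subset\Sigma$ of finite perimeter $L$ satisfies
\[
L^2\ge C\,A(\Omega),\qquad\text{where } A(\Omega)=\int_\Omega W^{-1}dS .
\]
\end{lemma}

\begin{proof}
By (\ref{A}) and $\beta\le2$,
\begin{equation}
Q:=K\gamma-\frac{\nabla^2W}W+2\,dw^2=dv^2+(2-\beta)\,dw^2\ge0.\label{Q}
\end{equation}
The fields are smooth outside the closure of the fluid. Mollify $w$ and the conformal factor of $\gamma$ on a fixed compact neighbourhood of it. This gives smooth data, unchanged near infinity, which converge in $C^1$ and whose second derivatives converge in $L^4$. For these data $Q\ge-e\gamma$, where $e\ge0$ and $\int eW\,dS\to0$. We work with the smooth data.

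{\it Step 1.} Suppose that $\Omega\neq\emptyset$ has smooth boundary with geodesic curvature $H\ge0$. We claim that
\begin{equation}
\oint_{\partial\Omega}WH\,dl\ge\frac C2-\int eW\,dS.\label{will}
\end{equation}
The metric $W^2\gamma$ is complete by (\ref{asym}). Let $\tau$ be the distance from $\Omega$ in this metric, and follow each outward normal geodesic up to its cut point. The curves $\tau={\rm const}$ move with speed $N=1/W$ relative to $\gamma$. Let $T,n$ be their unit tangent and normal, and let $B$ be the factor by which $dl$ has been stretched. Then
\[
B_\tau=NHB,\qquad H_\tau=-N_{ll}-N(H^2+K),\qquad W_\tau=N\partial_nW .
\]
Using $W_{ll}=\nabla^2W(T,T)-H\partial_nW$, we find
\[
(WHB)_\tau=-B\,Q(T,T)\le eB .
\]
Set $\eta=\int_0^\tau W^{-2}d\tau$ along each geodesic. Then $B_\eta=WHB$, so $B_\eta$ is at most the initial value of $WH$ plus $\int eB\,d\tau$. Also $W^{-1}dS=B\,d\eta\,dl$ and $W\,dS=B\,d\tau\,dl$, with $dl$ taken on $\partial\Omega$. The geodesics cover $\Sigma\setminus\Omega$ once, up to a null set. Therefore
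\[
A(\{0<\eta\le R\})\le LR+\frac{R^2}2\Big(\oint_{\partial\Omega} WH\,dl+\int eW\,dS\Big).
\]
On the other hand, (\ref{asym}) gives $\tau\sim e^{\lambda_0}W^{2+\delta/2}/(2+\delta/2)$ uniformly at infinity. Since $\delta>0$, integration gives $\eta\sim(2/\delta)e^{\lambda_0}W^{\delta/2}$, again uniformly. Moreover $A(\{W\le Z\})\sim P_\infty e^{2\lambda_0}Z^\delta/\delta$. So the left side above is asymptotic to $CR^2/4$, and (\ref{will}) follows.

{\it Step 2.} Suppose that the lemma fails. Then there are $0<C'<C$ and a smooth cutoff $0\le\xi\le1$ of compact support such that
\[
J(\Omega)=L^2-C'\int_\Omega\xi W^{-1}dS
\]
takes a negative value, for the original data and for all sufficiently fine mollifications.

Choose $Z$ so large that $\xi$ is supported in $\{W<Z\}$ and the circles $W={\rm const}\ge Z$ have positive curvature. Intersection with $\{W<Z\}$ then does not increase $J$. By compactness of sets of bounded perimeter, $J$ has a minimizer among bounded sets, and it is nonempty because $J<0$.

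The minimizer is an almost minimizer of perimeter, so its boundary is a compact $C^{1,\alpha}$ curve, possibly disconnected \cite{Ta}. The Euler-Lagrange equation $2LWH=C'\xi$ shows that the curve is smooth, with $H\ge0$ and $\oint WH\,dl\le C'/2$. This contradicts (\ref{will}) once $\int eW\,dS$ is small.
\end{proof}

We return to the original fields. Let $s_0=\min v$, and for $s>s_0$ let $\Omega_s=\{v<s\}$ and $A(s)=A(\Omega_s)$. With line integrals taken over $\{v=s\}$, define the fluxes
\begin{align*}
P&=\oint W\partial_nw\,dl,& M&=\oint W|\nabla v|\,dl,\\
q&=\oint W^{1-\beta}\partial_nw\,dl,& m&=\oint W^{1-\beta}|\nabla v|\,dl .
\end{align*}
More precisely, each flux is defined for all $s$ as the integral over $\Omega_s$ of the corresponding divergence, and it equals the line integral for almost all $s$. The functions $P,M,m$ are continuous and positive, and $q$ is left continuous. Put $x=q/m$ and
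\[
a_j=\oint\frac{W^{j\beta-1}}{|\nabla v|}\,dl\quad(j=0,1,2),\qquad
D=\oint\frac{W^{1-\beta}|\nabla w-x\nabla v|^2}{|\nabla v|}\,dl .
\]

Almost everywhere on $\{\nabla v=0\}$ the second derivatives of $v$ vanish, and so $f=0$ there. Hence this set meets the fluid in a null set. By (\ref{B}) and the coarea formula, $A$ and the fluxes are absolutely continuous on $(s_0,s_1)$, with
\begin{equation}
A'=a_0,\quad P'=Fa_2,\quad m'=fa_1-\beta q,\quad q'=Fa_1-\beta\frac{q^2}m-\beta D.\label{der}
\end{equation}
In particular,
\begin{equation}
mx'=(F-xf)\,a_1-\beta D.\label{xeq}
\end{equation}
The Cauchy-Schwarz inequality and Lemma \ref{iso} give, for almost all $s$,
\begin{equation}
ma_1\ge L^2\ge CA.\label{cs}
\end{equation}

\begin{lemma}
On $(s_0,s_1)$ the function
\[
Y=m^2-\Big(\beta+\frac CP\Big)q^2+CAF
\]
satisfies
\begin{align}
Y'+2\beta xY={}&2(f-\beta xF)(ma_1-CA)+2\beta\Big(\beta+\frac CP\Big)qD\nonumber\\
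&+CF\oint\Big(1-\frac qPW^\beta\Big)^2\frac{dl}{W|\nabla v|}.\label{key}
\end{align}
\end{lemma}

\begin{proof}
From (\ref{der}) and $F'=-2f$,
\begin{align*}
Y'={}&2f(ma_1-CA)-2\beta mq+CF\Big(a_0+\frac{q^2}{P^2}a_2\Big)\\
&-2\Big(\beta+\frac CP\Big)q\Big(Fa_1-\beta\frac{q^2}m-\beta D\Big),\\
2\beta xY={}&2\beta mq-2\beta\Big(\beta+\frac CP\Big)\frac{q^3}m+2\beta xCAF .
\end{align*}
Add these and use $q=xm$. The integral in (\ref{key}) equals $a_0-2qa_1/P+q^2a_2/P^2$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
{\it Step 1: $f-\beta xF\ge0$ on $(s_0,s_1)$.} This is clear for $\beta=0$. For $\beta>0$ it suffices, by (\ref{dec}), to show that $x\le1/\sqrt\beta$. We have
\[
q\le\int_{\Omega_s}W^{\beta-1}F\,dS,\qquad
m=\int_{\Omega_s}\big(W^{\beta-1}f-\beta W^{1-\beta}\nabla w\cdot\nabla v\big)\,dS .
\]
As $s\downarrow s_0$, $\nabla v\to0$ uniformly on $\Omega_s$, while $f$ stays bounded away from zero. Hence $\limsup_{s\downarrow s_0}x\le1/\sqrt\beta$. By (\ref{xeq}) and (\ref{dec}), $x'\le0$ wherever $x>1/\sqrt\beta$. So $x$ never exceeds this value.

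{\it Step 2: $Y(s_1)\le0$.} In the vacuum $m'=-\beta q$, and
\[
q(s)=q(s_1)-\beta\int_{s_1\le v<s}W^{1-\beta}|\nabla w|^2dS .
\]
So (\ref{xeq}) holds on $[s_1,\infty)$ with $F=f=0$, in the sense of measures. By (\ref{asym}), $x\to1/k$ as $s\to\infty$. Integration gives
\begin{equation}
x(s_1)-\frac1k=\beta\int_{v\ge s_1}\frac{W^{1-\beta}\,|\nabla w-x(v)\nabla v|^2}{m(v)}\,dS\ge0.\label{ext}
\end{equation}
In particular $q(s_1)>0$. At $s_1$ we have $F=0$ and $\beta+C/P=k^2$. Therefore
\[
Y(s_1)=m^2(1-k^2x^2)\le0 .
\]

{\it Step 3: $Y\equiv0$.} Let $(s_*,s_1)$ be the largest interval ending at $s_1$ on which $q>0$. There $\beta x$ is bounded, and all three terms on the right of (\ref{key}) are nonnegative, by Step 1 and (\ref{cs}). So $Y\exp(2\beta\int x\,ds)$ is nondecreasing.

If $s_*>s_0$, then $q(s_*)=0$ and $Y(s_*)>0$, which contradicts Step 2. Thus $s_*=s_0$. As $s\downarrow s_0$ we have $m,A,P\to0$ and $0<q\le{\rm const}\cdot P$, so $Y\to0$. It follows that $Y\equiv0$. Each term on the right of (\ref{key}) vanishes almost everywhere, and the integral term in (\ref{ext}) is zero.

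{\it Step 4: symmetry.} If $\beta>0$, Step 3 gives $D=0$ in the fluid. Together with (\ref{ext}), this yields
\begin{equation}
dw=x(v)\,dv\quad\text{on }\Sigma.\label{dep}
\end{equation}

If $\beta=0$, Step 3 gives equality in (\ref{cs}). Then $W^2|\nabla v|^2=M/a_0$ on almost every level set in the fluid. In this case $x=P/M$, which is bounded by (\ref{dec}) and constant for $s\ge s_1$. By (\ref{xeq}),
\[
\dv\big(Wx(v)\nabla v\big)=\frac{xf}W+x'W|\nabla v|^2=\frac FW=\dv(W\nabla w)
\]
weakly on $\{v>s_0\}$. The identity extends across the null set $\{v=s_0\}$, because the flux $xM$ tends to zero as $s\downarrow s_0$. Lemma \ref{liouville}, applied to $w-\int_{s_0}^vx\,ds$, again gives (\ref{dep}).

In both cases $w$ is a function of $v$. Hence $x=P/M$, which is bounded below by a positive constant since $F/f$ is so near $s_0$. Lemma \ref{killing} with $z=1/x$ now proves circular symmetry.

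{\it Step 5: existence and uniqueness.} We have seen that convergence of $\int_0dp/(\rho+p)$ is necessary. Assume it, and fix $p_c$. Then (\ref{euler}) determines $s_1<\infty$ and the functions $F(v)$, $f(v)$, and any star with this central pressure solves (\ref{ode}).

Since $f$ is Lipschitz just to the right of $v=0$, the integral form of (\ref{ode}) is a contraction near $r=0$. For $r>0$ we have $v'>0$ and may use $v$ as the independent variable. The system is then bounded and measurable in $v$ and locally Lipschitz in the unknowns. So the solution continues uniquely through density jumps and through the surface.

By (\ref{dec}), $0\le\sqrt\beta\,w\le v$, so there is no blow-up while $v\le s_1$. Since $rv'$ is positive and nondecreasing, $v$ reaches $s_1$ at a finite radius. Beyond it $rv'$ and $rw'$ are constant, the solution exists for all $r$, and (\ref{complete}) holds.
\end{proof}

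\subsection{Fluid columns in general relativity}

\begin{corollary}
Let $ds^2=-V^2dt^2+h+\phi^2dz^2$, with $V,\phi,h$ defined on $\Sigma$, solve the four-dimensional Einstein equations for a perfect fluid at rest. Assume the regularity conditions of Section 2.2 and an equation of state as in Section 3.2. If the cross-section $\{p>0\}$ is connected and has compact closure, the space-time is cylindrically symmetric with a regular axis.
\end{corollary}

\begin{proof}
With $W=V\phi$ and the operators of $h$, the equations are (\ref{euler}) and
\begin{gather*}
\dv(W\nabla u)=4\pi W(\rho+3p),\qquad \dv(W\nabla\psi)=-4\pi W(\rho-p),\\
K_hh-\nabla^2W/W+2\,du\,d\psi=4\pi(\rho-p)h .
\end{gather*}
In place of (\ref{ham}) we get $K_h-\Delta_h\psi=8\pi\rho+|\nabla\psi|_h^2$ and $\Delta_hw+|\nabla w|_h^2=16\pi p$. So Lemma \ref{plane} holds. Taking $\sigma=-\psi$ in (\ref{conf}) gives exactly (\ref{A}) and (\ref{B}), with
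\begin{gather*}
\beta=2,\qquad \gamma=\phi^{-2}h,\qquad v=\sqrt2\,u,\\
F=16\pi V^{-2}p,\qquad f=4\sqrt2\,\pi V^{-2}(\rho+3p).
\end{gather*}
For $\beta>0$ the symmetry proof uses (\ref{dec}) only in the form $f\ge\sqrt\beta F$. Here that inequality is equivalent to $\rho\ge p$, so the proof applies unchanged.
\end{proof}

\section{Conclusions}

We have found all regular static solutions of three-dimensional JBD theory with $p=\varepsilon\rho$, for every $\varepsilon>0$ and $\omega>-2$. For $-1\le\omega\le1$ and a general equation of state with $p\le\rho$, the finite stars are all circular and are labelled by their central pressure. For finite fluid columns in general relativity, the rotational symmetry assumed in \cite{BLSZ} follows from the field equations under the same hypotheses.

The symmetry of stars with a general equation of state remains open for $|\omega|>1$. The restriction $\omega\le1$ enters only through (\ref{Q}), while $\omega\ge-1$ is needed for the signs in (\ref{key}). For $\omega>1$ it would therefore be enough to prove Lemma \ref{iso} for the sublevel sets of $V$.

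\end{document}
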